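\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{ITheorem}{Theorem}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Exotic $E_\infty$ structures on localizations of Morava $E$--theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morava $E$--theory has a unique $E_\infty$ structure. We show that uniqueness fails for its localization at every lower positive height. For every prime and all $0<t<n$, the ring spectrum $L_{K(t)}E_n$ underlies a continuum of pairwise inequivalent $E_\infty$ rings. The same holds for the $K(n-1)$--localization of the $\Z/p$--Tate spectrum of $E_n$. We attach an $E_\infty$ structure to each $p$--basis of units of the residue ring, and we show that a power operation recovers the $\Z_p$--span of that basis.
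\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and notation}

Throughout, $p$ is a prime, $t\geq 1$, and $q=p^t$. If $k$ is a finite field of characteristic $p$ and $\Gamma_n$ is a formal group of height $n$ over $k$, we write $E_n$ for the corresponding Morava $E$--theory, so that
\[
\pi_0E_n=W(k)[\![u_1,\dots,u_{n-1}]\!].
\]
The compact $p$--adic Lie group $\G_n=\Aut(k,\Gamma_n)$ acts on $E_n$. The undecorated symbols $E$ and $\G$ are reserved for the case of the Honda group $\Gamma_0$ of height $t$ over $\F_q$. We write $\m$ for the maximal ideal of $E_0=\pi_0E$, and $\W=W(\F_q)$.

Let $\kappa$ be a Noetherian domain of characteristic $p$. A \emph{$p$--basis} of $\kappa$ will mean a finite sequence of \emph{units} $x=(x_1,\dots,x_d)$ such that the monomials $x^a$ with $0\leq a_i<p$ form a basis of $\kappa$ over $\kappa^p$. Let $\Gamma$ be a formal group law over $\kappa$ of height exactly $t$. This means that $[p](s)=f(s^q)$, where the \emph{Hasse invariant} $f'(0)$ is a unit.

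Let $L$ be an even periodic, homotopy commutative ring spectrum. Let $v_i\in\pi_0L$ be the coefficient of $s^{p^i}$ in its $p$--series, and let $I=(p,v_1,\dots,v_{t-1})$. We call $L$ a \emph{Lubin--Tate spectrum over $(\kappa,\Gamma)$} if
\begin{enumerate}
\item the sequence $p,v_1,\dots,v_{t-1}$ is regular;
\item $\pi_0L$ is $I$--adically complete;
\item we are given an isomorphism $\pi_0L/I\cong\kappa$, and an identification of the reduced formal group with $\Gamma$.
\end{enumerate}
Such a spectrum is Landweber exact. If $R$ is even periodic and Landweber exact, then
\begin{equation}\label{eq:loc}
\pi_*L_{K(t)}R=(v_t^{-1}\pi_*R)^\wedge_I
\end{equation}
(see \cite{Hov,HS}). Hence for $t<n$ the spectrum $L_{K(t)}E_n$ is a Lubin--Tate spectrum over $k[\![u_t,\dots,u_{n-1}]\!][u_t^{-1}]$.

An \emph{$E_\infty$ structure} on $L$ is an $E_\infty$ ring whose underlying homotopy ring spectrum is isomorphic to $L$. Two structures are \emph{equivalent} if they are equivalent as $E_\infty$ rings. The equivalence is allowed to induce any automorphism of $L$.

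\subsection{History}

When $\kappa$ is a perfect field, Goerss, Hopkins and Miller showed that a Lubin--Tate spectrum has exactly one $E_\infty$ structure \cite{GH}. Lurie \cite{Ell} extended this to perfect rings. The localizations $L_{K(t)}E_n$ inherit an $E_\infty$ structure from $E_n$. Their residue rings are imperfect, so these theorems do not say whether it is the only one.

Ando, Morava and Sadofsky \cite[\S5]{AMS} recognized the coefficients of a completed Tate spectrum as a Lubin--Tate ring over the Cohen ring of $\F_p(\!(y)\!)$. After a large extension of scalars, they obtained an equivalence of homotopy ring spectra with an extension of $E_{n-1}$. Torii \cite{Tor} made a similar comparison for $E_n$ itself, with the Galois action taken into account. Section \ref{sec:coeff} is a version of their argument.

The closest earlier result is that of VanKoughnett \cite{VK}, who showed that $L_{K(1)}E_2$ has $E_\infty$ structures other than the one inherited from $E_2$. His proof uses $K(1)$--local obstruction theory for $\theta$--algebras, which is special to $t=1$. We know of no earlier example with $t\geq 2$. Here we answer the uniqueness question for all $p$, $t$ and $n$.

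\subsection{Results}

In section \ref{sec:construction} we lift $\kappa$ to the sphere spectrum, and use the lift to twist $E$ by the torsor of isomorphisms from $\Gamma_0$ to $\Gamma$.

\begin{ITheorem}[Theorem \ref{th:exists}]
Let $L$ be a Lubin--Tate spectrum over $(\kappa,\Gamma)$. Each $p$--basis $x$ of $\kappa$ gives an $E_\infty$ structure $L_x$ on $L$, together with an $E_\infty$ map $\Sigma^\infty_+\Z^d\to L_x$ carrying the generators to lifts of the $x_i$.
\end{ITheorem}

Let $\Lambda_x$ be the $\Z_p$--submodule of
\[
\widehat{\kappa^\times}=\lim_N\kappa^\times/(\kappa^\times)^{p^N}
\]
generated by the $x_i$. In section \ref{sec:power} we show that $L_x$ remembers $\Lambda_x$.

\begin{ITheorem}[Corollary \ref{co:invariant}]
If $L_x$ and $L_{x'}$ are equivalent, even as $H_\infty$ rings, then there is an automorphism $\sigma$ of $\kappa$ such that $\sigma^*\Gamma\cong\Gamma$ and $\sigma(\Lambda_x)=\Lambda_{x'}$.
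\end{ITheorem}

Section \ref{sec:symmetry} shows that there are few such $\sigma$ when $\Gamma$ degenerates to a group of greater height. The main result follows by counting orbits.

\begin{ITheorem}[Corollaries \ref{co:main} and \ref{co:tate}]\label{it:main}
Let $p$ be any prime and let $0<t<n$. Then $L_{K(t)}E_n$ has at least $2^{\aleph_0}$ pairwise inequivalent $E_\infty$ structures, and so does $L_{K(n-1)}E_n^{t\Z/p}$. These structures remain pairwise inequivalent as $H_\infty$ rings.
\end{ITheorem}

We do not claim that every $E_\infty$ structure is of the form $L_x$.

\section{Calculations on coefficient rings}\label{sec:coeff}

In sections \ref{sec:coeff}--\ref{sec:power} we fix a Lubin--Tate spectrum $L$ over $(\kappa,\Gamma)$ and a $p$--basis $x$. We write $B=\pi_0L$, and $A\cong\Z^d$ for the free abelian group on the symbols $x_i$.

\subsection{Lifting a $p$--basis}

Since $\kappa$ is reduced, the $p$--basis condition says that $\F_p[A]\to\kappa$ is relatively perfect: its relative Frobenius is an isomorphism. Apply \cite[Theorem 5.2.5]{Ell} to $S[A]=\Sigma^\infty_+A$ and the ideal $(p)$. It provides a connective, $p$--complete $E_\infty$ algebra $S_\kappa$ over $S[A]$ with
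\[
H_*(S_\kappa;\F_p)=\kappa,
\]
concentrated in degree zero. As a spectrum, $S_\kappa$ is therefore the $p$--completion of a wedge of $0$--spheres. The ring $C=\pi_0S_\kappa$ is $p$--complete and $p$--torsion free, and $C/p=\kappa$.

Let $\kappa'$ be the universal $\kappa$--algebra equipped with a map from $\F_q$ and an isomorphism $\Gamma_0\cong\Gamma$. By Lazard's theorem (see \cite{Laz,Goe}), it is a pro-Galois extension of $\kappa$ with group $\G$. That is, $\kappa'=\colim_U\kappa_U$, where $U$ runs over the open normal subgroups of $\G$ and $\kappa_U$ is a finite \'etale $\G/U$--Galois extension of $\kappa$.

Finite \'etale algebras lift uniquely from $\kappa$ to $C$, and from $C$ to $S_\kappa$ \cite[Theorem 7.5.0.6]{HA}. We obtain compatible $\G/U$--Galois extensions $C_U$ of $C$ and $S_U$ of $S_\kappa$, with $\pi_0S_U=C_U$. Put
\[
C'=\colim_UC_U,\qquad S'=\colim_US_U.
\]
The map $\F_q\to\kappa'$ lifts to an equivariant map $\W\to C'$.

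Relatively perfect maps such as $\F_p[A]\to\kappa_U$ have vanishing cotangent complex. So $C/p^N$, $C_U/p^N$ and $C'/p^N$ are formally \'etale over $(\Z/p^N)[A]$. We use this in the following form.

\begin{Lemma}\label{le:lift}
Let $R$ be a $\Z[A]$--algebra which is complete with respect to an ideal $\mathfrak a$ containing $p$. Every $\Z[A]$--algebra map from $C$, $C_U$ or $C'$ to $R/\mathfrak a$ has a unique lift to $R$. \qed
\end{Lemma}

\begin{Lemma}\label{le:phi}
The ring $C'$ has a Frobenius lift $\phi$ and $\W$--linear derivations $\partial_1,\dots,\partial_d$, all commuting with $\G$, such that
\[
\phi(x_j)=x_j^p,\qquad \partial_ix_j=\delta_{ij}x_j,\qquad \partial_i\phi=p\,\phi\,\partial_i.
\]
\end{Lemma}

\begin{proof}
We work with each $C_U$. To obtain $\phi$, apply Lemma \ref{le:lift} to $R=C_U$, made into a $\Z[A]$--algebra by $x_j\mapsto x_j^p$. To obtain $\partial_i$, apply it to $R=C_U[\epsilon]/(\epsilon^2)$, with $\mathfrak a=(p,\epsilon)$ and $x_j\mapsto x_j(1+\delta_{ij}\epsilon)$. The uniqueness of lifts gives compatibility with $\G$ and with change of $U$. The derivations vanish on $\W$ because $\W$ is unramified. Finally, $\phi+\epsilon\,\partial_i\phi$ and $\phi+\epsilon p\,\phi\partial_i$ are ring maps which agree on $A$ and modulo $(p,\epsilon)$, so they are equal.
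\end{proof}

\subsection{The coefficients of $L$}

Put
\begin{equation}\label{eq:Bprime}
B'_*=\lim_N\,(E_*/\m^N)\otimes_{\W}C',\qquad B'=B'_0=(C')^\wedge_p[\![u_1,\dots,u_{t-1}]\!].
\end{equation}
The group $\G$ acts diagonally on $B'_*$, and on the formal group over $B'$ pulled back from $E_0$.

We recall the theorem of Lubin and Tate \cite{LT}, in the form for general base rings given in \cite[\S7]{Goe}. Let $\mathfrak a$ be a nilpotent ideal of $R$ containing $p$, and let $F$ be a formal group over $R$. Suppose given a map $\F_q\to R/\mathfrak a$ and an isomorphism $\Gamma_0\cong F$ over $R/\mathfrak a$. These data lift uniquely to a continuous map $E_0\to R$ and an isomorphism between $F$ and the pullback of the universal deformation.

\begin{Proposition}\label{pr:coeff}
There is an isomorphism $\pi_*L\cong(B'_*)^{\G}$. Over $B'$ there is a $\G$--equivariant isomorphism between the formal groups of $L$ and of $E$.
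\end{Proposition}

\begin{proof}
Choose lifts of the $x_i$ to $B$. Lemma \ref{le:lift} gives a map $C\to B$. The ring $R_N=(B/I^N)\otimes_CC'$ is flat over $B/I^N$, and $R_N/I=\kappa'$. Apply the Lubin--Tate theorem to the tautological isomorphism over $\kappa'$. We obtain a map $E_0\to R_N$ and an isomorphism of formal groups. By uniqueness, both are equivariant and compatible as $N$ varies.

The two resulting maps $\W\to R_N$ agree modulo $I$, so they agree. The ideal $(p,v_1,\dots,v_{t-1})$ is an invariant of a formal group, so $\m R_N=IR_N$. We therefore have a map
\[
(E_0/\m^N)\otimes_\W C'\longrightarrow R_N.
\]
By regularity, the graded pieces of the two sides for the $\m$--adic filtration are free $\kappa'$--modules of the same finite rank. The map is onto on each piece, so it is an isomorphism. Galois descent gives $R_N^\G=B/I^N$, and we pass to the limit. The other degrees follow, because $\pi_{2j}$ is the $j$th tensor power of the module of invariant differentials.
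\end{proof}

\section{An $E_\infty$ structure attached to a $p$--basis}\label{sec:construction}

We need two results from the literature. First, Devinatz and Hopkins \cite{DH} construct compatible $K(t)$--local $E_\infty$ rings $E^{hU}$ with actions of $\G/U$. Their colimit $E^\circ$ has a $\G$--equivariant $K(t)$--equivalence to $E$.

Second, there is a tower of generalized Moore spectra $M_J$ of type $t$ such that
\begin{equation}\label{eq:complete}
L_{K(t)}Y=\lim_JY\wedge M_J
\end{equation}
for every $E(t)$--local spectrum $Y$ \cite[Proposition 7.10]{HS}. Here $E_*M_J=E_*/J$, and the invariant ideals $J$ are cofinal with the powers of $\m$.

\begin{Theorem}\label{th:exists}
There is an $E_\infty$ structure $L_x$ on $L$ which is an algebra over $S_\kappa$, and hence over $S[A]$. It has an $S_\kappa$--algebra map to a $K(t)$--local $E_\infty$ algebra $L'$ over $E\wedge S'$, and this map induces the inclusion $(B'_*)^\G\subseteq B'_*$ on homotopy groups.
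\end{Theorem}

\begin{proof}
Form the $E(t)$--local $S_\kappa$--algebra
\[
L^\circ=\colim_U\,(E^{hU}\wedge S_U)^{h(\G/U)}.
\]
Descent along the faithfully flat Galois extension $S_\kappa\to S_U$ gives
\[
S_U\wedge_{S_\kappa}(E^{hU}\wedge S_U)^{h(\G/U)}\simeq E^{hU}\wedge S_U.
\]
Passing to the colimit, we have $S'\wedge_{S_\kappa}L^\circ\simeq E^\circ\wedge S'$. Here $\G$ acts on the left through $S'$, and on the right diagonally.

Now smash with $M_J$. We have $E^\circ\wedge M_J\simeq E\wedge M_J$, and each $S_U$ is $p$--adically a wedge of $0$--spheres. Hence
\[
C'\otimes_C\pi_*(L^\circ\wedge M_J)\cong(E_*/J)\otimes_{\Z}C'.
\]
It follows that $\pi_*(L^\circ\wedge M_J)=((E_*/J)\otimes C')^\G$. By faithful flatness, the transition maps in $J$ are onto. So \eqref{eq:complete} shows that $L_{K(t)}L^\circ\to L_{K(t)}(E\wedge S')$ induces the inclusion of the $\G$--invariants in
\[
\lim_J\,(E_*/J)\otimes_{\Z}C'.
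\]
This last ring is an algebra over $\W\otimes_{\Z_p}\W$. The idempotent which splits off the multiplication $\W\otimes_{\Z_p}\W\to\W$ is fixed by the diagonal action. Let $L_x$ and $L'$ be the $E_\infty$ rings obtained from $L_{K(t)}L^\circ$ and $L_{K(t)}(E\wedge S')$ by inverting it. Then $\pi_*L'=B'_*$ and $\pi_*L_x=(B'_*)^\G$.

It remains to compare $L_x$ with $L$. Proposition \ref{pr:coeff} identifies their homotopy rings, so $L_x$ is even periodic. The maps $L_x\to L'\leftarrow E$ identify the formal groups of $L_x$ and $E$ over $B'$, equivariantly. Combining this with Proposition \ref{pr:coeff} gives an equivariant isomorphism over $B'$ between the formal groups of $L_x$ and $L$. In coordinates defined over $B$, it is a power series with invariant coefficients. It is therefore defined over $B$.

Both spectra are Landweber exact, so we obtain a multiplicative isomorphism of the homology theories they represent. There are no phantom maps of degree zero between even Landweber exact spectra \cite[\S2]{HS}. Hence this isomorphism is represented by an isomorphism of homotopy ring spectra.
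\end{proof}

\section{Recovering the $p$--basis from a power operation}\label{sec:power}

An $H_\infty$ ring $R$ has a natural multiplicative operation $P\colon\pi_0R\to R^0(B\Z/p)$. It is additive modulo the transfer ideal, and its restriction to a point is the $p$th power \cite{BMMS}. Define
\[
\Theta(R)=\{y\in(\pi_0R)^\times: P(y)=y^p\},
\]
where $y^p$ is regarded as a constant class. Every map from $B\Z/p$ to the discrete $E_\infty$ space $A$ is constant. So the images of the $x_i$ lie in $\Theta(L_x)$, and we denote them by $x_i$ as well. From now on we identify $B$ with $\pi_0L_x=(B')^\G$.

Let
\[
D=E_0[\![z]\!]/([p](z)/z)
\]
be the quotient of $E^0(B\Z/p)$ by the transfer ideal. It is finite and free over $E_0$, and $D/z=E_0/p$. Since $L'$ is a $K(t)$--local $E$--algebra, the corresponding quotient of $(L')^0(B\Z/p)$ is $B'\otimes_{E_0}D$. Thus $P$ induces a ring homomorphism
\begin{equation}\label{eq:psi}
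\psi\colon B'\to B'\otimes_{E_0}D,\qquad \psi(y)\equiv y^p\pmod z.
\end{equation}
The target is $p$--torsion free and $(\m,z)$--adically complete. The congruence shows that $\psi$ is continuous. Extend the derivations $\partial_i$ continuously and $D$--linearly to $B'\otimes_{E_0}D$. They preserve $B'$ and commute with $\G$ there, so they preserve $B$.

\begin{Lemma}\label{le:commute}
We have $\partial_i\psi=p\,\psi\,\partial_i$ on $B'$.
\end{Lemma}

\begin{proof}
By naturality $\psi(E_0)\subseteq D$, so both sides vanish on $E_0$. On $C'$, the maps $\psi$ and $\phi$ both send $x_j$ to $x_j^p$, and both reduce to the Frobenius of $\kappa'$ modulo $(\m,z)$. They are equal by Lemma \ref{le:lift}, so the identity holds on $C'$ by Lemma \ref{le:phi}. Both sides are continuous derivations along $\psi$, and $E_0$ and $C'$ generate a dense subring of $B'$.
\end{proof}

The use of logarithmic derivatives in the next proof is familiar from the theory of canonical coordinates; compare \cite{Kat}.

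\begin{Proposition}\label{pr:theta}
The image of $\Theta(L_x)$ in $\widehat{\kappa^\times}$ generates $\Lambda_x$ as a $\Z_p$--module.
\end{Proposition}

\begin{proof}
The image contains the $x_i$, so we must show that it lies in $\Lambda_x$. Let $y\in\Theta(L_x)$, and put $c_i=\partial_iy/y\in B$. Take the logarithmic derivative of $\psi(y)=y^p$. Lemma \ref{le:commute} gives $p\,\psi(c_i)=p\,c_i$, and so $\psi(c_i)=c_i$.

We claim that any $c\in B$ with $\psi(c)=c$ lies in $\Z_p$. By \eqref{eq:psi}, we have $c^p-c\in pB'\cap B=pB$. The ring $B/p$ is a domain, since it is $I$--adically separated and its associated graded ring is polynomial over $\kappa$. Hence $c=a+pc'$ for some integer $a$ and some $c'\in B$. Again $\psi(c')=c'$, and iterating proves the claim.

Fix $N$, and choose integers $b_i\equiv c_i\pmod{p^N}$. Let $y'\in C'/p^N$ be the image of $yx^{-b}$ under the map which kills $u_1,\dots,u_{t-1}$ in \eqref{eq:Bprime}. Then $\partial_iy'=0$ for all $i$. Since $\kappa'$ is relatively perfect over $\F_p[A]$, and $C'/p^N$ is flat over $\Z/p^N$, there is a unique expansion
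\[
y'=\sum_{0\leq a_i<p^N}\phi^N(y_a)\,x^a,\qquad y_a\in C'/p^N.
\]
Lemma \ref{le:phi} shows that $\partial_i\phi^N=0$ modulo $p^N$. Therefore
\[
0=\partial_iy'=\sum_a\phi^N(a_iy_a)\,x^a,
\]
and $a_iy_a=0$ for all $i$ and $a$. If $a\neq0$, it follows that $y_a$ is divisible by $p$.

The reduction of $y'$ modulo $p$ lies in $\kappa$. By uniqueness of the expansion, so do the reductions of the $y_a$. Thus the image of $yx^{-b}$ in $\kappa$ is a $p^N$th power. As $N$ was arbitrary, the image of $y$ in $\widehat{\kappa^\times}$ is $\prod_ix_i^{c_i}$.
\end{proof}

\begin{Corollary}\label{co:invariant}
Let $x$ and $x'$ be $p$--bases of $\kappa$. An $H_\infty$ equivalence $L_x\to L_{x'}$ induces an automorphism $\sigma$ of $\kappa$ with $\sigma^*\Gamma\cong\Gamma$ and $\sigma(\Lambda_x)=\Lambda_{x'}$.
\end{Corollary}

\begin{proof}
The equivalence induces an isomorphism of formal groups, so it preserves $I$. Reducing modulo $I$ gives $\sigma$ and an isomorphism $\sigma^*\Gamma\cong\Gamma$. The equivalence also preserves $\Theta$, so Proposition \ref{pr:theta} applies.
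\end{proof}

\section{Symmetries of a degenerating formal group}\label{sec:symmetry}

For the rest of the paper, $k$ is a finite field and
\[
\cO=k[\![w_1,\dots,w_d]\!],\qquad \kappa=\cO[w_1^{-1}],\qquad d\geq1.
\]
Let $\n$ be the maximal ideal of $\cO$. Let $v$ be the $w_1$--adic valuation, so that $\cO=\{b\in\kappa:v(b)\geq0\}$. We suppose that $\Gamma$ is defined over $\cO$, and that it satisfies the following conditions.
\begin{enumerate}
\item[(a)] The Hasse invariant of $\Gamma$ is $w_1^e$ times a unit of $\cO$, where $0<e<q$.
\item[(b)] The closed fibre $\Gamma_n$ has finite height $n$, and the map $\rho\colon\pi_0E_n\to\cO$ classifying $\Gamma$ is finite.
\end{enumerate}

\begin{Lemma}\label{le:integral-aut}
Every automorphism of $\kappa$ preserves $\cO$ and the ideal $w_1\cO$.
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{eq:units}
\kappa^\times=w_1^{\Z}\times k^\times\times(1+\n).
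\end{equation}
Fix a prime $\ell\neq p$. The elements of $\kappa^\times$ which are $\ell^N$th powers for all $N$ include $1+\n$ and lie in $\cO^\times$. Together with the roots of unity they generate $\cO$ as a ring, so $\cO$ is preserved. The ideal $w_1\cO$ is the only prime of height one in $\cO$ which meets $\kappa^\times$.
\end{proof}

\begin{Lemma}\label{le:integral-iso}
Let $\sigma$ be an automorphism of $\kappa$. Every isomorphism $g\colon\Gamma\to\sigma^*\Gamma$ over $\kappa$ is an isomorphism over $\cO$.
\end{Lemma}

\begin{proof}
Write the two $p$--series as $f(s^q)$ and $\tilde f(s^q)$, with Hasse invariants $h$ and $\tilde h$. By Lemma \ref{le:integral-aut}, both series have coefficients in $\cO$, and $v(h)=v(\tilde h)=e$. Let $g(s)=\sum_{j\geq1}b_js^j$. Since $g$ commutes with $[p]$, we have
\[
g(f(s))=\tilde f\Bigl(\sum_jb_j^qs^j\Bigr).
\]
Suppose that $b_1,\dots,b_{j-1}\in\cO$. Comparing coefficients of $s^j$ gives
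\[
\tilde h\,b_j^q-h^jb_j\in\cO.
\]
If $v(b_j)<0$, the first term has valuation $e+qv(b_j)$. This is negative by (a), and it is strictly smaller than the valuation $je+v(b_j)$ of the second term. That is a contradiction. So all the $b_j$ lie in $\cO$, and the same argument applies to $g^{-1}$.
\end{proof}

A profinite group has \emph{finite rank} if there is a bound on the number of topological generators needed for any of its closed subgroups. Compact $p$--adic Lie groups have finite rank, and the property passes to closed subgroups, quotients and extensions \cite{DDMS}. Since $k$ is finite, $\Aut(\cO)$ is a profinite group.

\begin{Proposition}\label{pr:rank}
There is a closed subgroup $H\subseteq\Aut(\cO)$ of finite rank which contains every automorphism $\sigma$ of $\kappa$ with $\sigma^*\Gamma\cong\Gamma$.
\end{Proposition}

\begin{proof}
Consider the closed subgroup
\[
\tilde H=\{(\sigma,\gamma)\in\Aut(\cO)\times\G_n:\sigma\rho=\rho\gamma\}.
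\]
The kernel of its projection to $\G_n$ consists of the automorphisms of the domain $\cO$ which fix the image of $\rho$. This kernel is finite by (b). So $\tilde H$ has finite rank, and so does its image $H$ in $\Aut(\cO)$.

Suppose that $\sigma^*\Gamma\cong\Gamma$ over $\kappa$. By Lemma \ref{le:integral-iso} the isomorphism is defined over $\cO$. Its reduction modulo $\n$, together with the automorphism of $k$ induced by $\sigma$, is an element of $\G_n$. The universal property of $\pi_0E_n$ then gives $\sigma\rho=\rho\gamma$ for some $\gamma\in\G_n$. Hence $\sigma\in H$.
\end{proof}

\section{A continuum of $E_\infty$ structures}

\subsection{Counting orbits}

We keep the hypotheses of section \ref{sec:symmetry}, and abbreviate $w=w_1$. Let $G=\Aut(k[\![w]\!])$. For $\nu\in G$, define
\[
x(\nu)=(\nu(w),\,1+w_2,\,\dots,\,1+w_d).
\]
This is a $p$--basis of $\kappa$, because $\nu(w),w_2,\dots,w_d$ is a regular system of parameters of $\cO$.

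\begin{Theorem}\label{th:count}
Let $L$ be a Lubin--Tate spectrum over $(\kappa,\Gamma)$. The $E_\infty$ structures $L_{x(\nu)}$, for $\nu\in G$, fall into $2^{\aleph_0}$ classes under $H_\infty$ equivalence.
\end{Theorem}

\begin{proof}
Let $\mathfrak b=(w_2,\dots,w_d)$, so that $\cO/\mathfrak b=k[\![w]\!]$. Let $H$ be the group of Proposition \ref{pr:rank}, and let $\bar H\subseteq G$ be the image of the stabilizer of $\mathfrak b$ in $H$. It is a closed subgroup of finite rank. Let $T\subseteq G$ be the finite subgroup of automorphisms which carry $w$ into $k^\times w$. We first show that
\begin{equation}\label{eq:coset}
L_{x(\nu)}\simeq L_{x(\nu')}\quad\Longrightarrow\quad\nu'\in\bar H\nu T.
\end{equation}

Corollary \ref{co:invariant} and Proposition \ref{pr:rank} provide $\sigma\in H$ with $\sigma(\Lambda_{x(\nu)})=\Lambda_{x(\nu')}$. The group $1+\n$ is an abelian pro-$p$ group. So \eqref{eq:units} gives $\widehat{\kappa^\times}=w^{\Z_p}\times(1+\n)$, and the kernel of $\kappa^\times\to\widehat{\kappa^\times}$ is $k^\times$.

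Both $\Lambda_{x(\nu)}$ and $\Lambda_{x(\nu')}$ meet $1+\n$ in the subgroup
\[
V=\prod_{j\geq2}(1+w_j)^{\Z_p}.
\]
Hence $\sigma(V)=V$. The elements $y-1$ with $y\in V$ generate $\mathfrak b$, so $\sigma$ preserves $\mathfrak b$ and induces an element $\bar\sigma\in\bar H$. The element $\sigma(\nu(w))$ has valuation $1$, and its class lies in $\Lambda_{x(\nu')}$. It therefore belongs to $k^\times\nu'(w)V$. Reducing modulo $\mathfrak b$, we find that $(\nu')^{-1}\bar\sigma\nu\in T$. This proves \eqref{eq:coset}.

Now let $G_m\subseteq G$ be the group of $k$--linear automorphisms with $w\mapsto w+O(w^{m+1})$. These subgroups form a basis of neighborhoods of the identity. For $m\geq1$, the quotient $G_m/G_{2m}$ is isomorphic to the additive group $k^m$. So no open subgroup of $G$ has finite rank, and $\bar H$ is not open.

It follows that the compact metrizable space $\bar H\backslash G$ has no isolated points, and so has cardinality $2^{\aleph_0}$. Since $T$ is finite, $\bar H\backslash G/T$ has the same cardinality, which is also that of $G$. The theorem follows from \eqref{eq:coset}.
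\end{proof}

\subsection{Localizations and Tate spectra}

\begin{Corollary}\label{co:main}
For $0<t<n$, the ring spectrum $L_{K(t)}E_n$ has $2^{\aleph_0}$ $E_\infty$ structures which are pairwise inequivalent as $H_\infty$ rings.
\end{Corollary}

\begin{proof}
Take $\cO=k[\![u_t,\dots,u_{n-1}]\!]$, with $w_1=u_t$. The Hasse invariant is $u_t$ times a unit, so (a) holds with $e=1$. The map $\rho$ is onto, so (b) holds. Apply Theorem \ref{th:count}.
\end{proof}

\begin{Corollary}\label{co:tate}
For $n\geq2$, the same is true of $L_{K(n-1)}E_n^{t\Z/p}$, where $\Z/p$ acts trivially.
\end{Corollary}

\begin{proof}
We work at height $n-1$, so $q=p^{n-1}$. Write $u=u_{n-1}$. The Tate spectrum is even periodic, with
\[
\pi_0E_n^{t\Z/p}=(\pi_0E_n)(\!(z)\!)/[p](z);
\]
see \cite[\S2]{AMS}. This ring is a localization of a finite free $\pi_0E_n$--algebra. So the Tate spectrum is Landweber exact, and \eqref{eq:loc} applies.

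Modulo $I$, we have $[p](z)/z^q=u\alpha+z^{q(p-1)}\beta$, where $\alpha$ and $\beta$ are units of $k[\![u,z]\!]$. The quotient of $k[\![u,z]\!]$ by this element is $\cO=k[\![z]\!]$, in which $v(u)=q(p-1)$. Let $F$ be the image of the universal deformation over $\cO$. Then $L_{K(n-1)}E_n^{t\Z/p}$ is a Lubin--Tate spectrum over $(k(\!(z)\!),F)$.

The law $F$ does not satisfy (a), so we replace it by another integral model. The point $z$ generates a subgroup of order $p$. Let $\Gamma$ be the quotient of $F$ by this subgroup \cite{Str}, with isogeny
\[
\lambda(s)=\prod_{i=0}^{p-1}\bigl(s+_F[i](z)\bigr).
\]
The law $\Gamma$ is defined over $\cO$, and its closed fibre has height $n$. Since $v(\lambda'(0))=p-1$, the series $\lambda$ is an isomorphism $F\cong\Gamma$ over $k(\!(z)\!)$.

Compare coefficients of $s^q$ in $\lambda\circ[p]_F=[p]_\Gamma\circ\lambda$. This shows that the Hasse invariant of $\Gamma$ has valuation
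\[
e=q(p-1)-(q-1)(p-1)=p-1<q,
\]
so (a) holds. The classifying map $\rho$ of $\Gamma$ sends $u_{n-1}$ to a nonzero element of $\n$, and it is an isomorphism on residue fields. Hence $\rho$ is finite, and (b) holds. Apply Theorem \ref{th:count}.
\end{proof}

\end{document}
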